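\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\TeV}{\,{\rm TeV}}
\newcommand{\GeV}{\,{\rm GeV}}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large \bf A sum rule for heavy $Z'$ couplings and constraints without
flat directions from $\Delta S=2$ $B^-\to K^-K^-\pi^+$ decay}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}
\centerline{\large \bf ABSTRACT}
\vspace{0.3cm}

A flavour changing $Z'$ induces $b\to ss\bar d$ through four products of
chiral couplings. The decay $B^-\to K^-K^-\pi^+$ is sensitive only to their two
parity-even sums, and the constraints from meson mixing disappear when left-
and right-handed couplings cancel. We derive an exact sum rule which fixes the
two parity-odd combinations, up to signs, from the parity-even ones and the
product of the $K$ and $B_s$ mixing amplitudes. As a result the decay bounds
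all four products, for arbitrary complex couplings and with cancellations
allowed. In the factorization approximation the LHCb limit gives
$3.2\times10^{-3}\TeV^{-2}$ for the equal-chirality products and
$1.6\times10^{-3}\TeV^{-2}$ for the opposite-chirality ones. It also implies
$BR(b\to ss\bar d)\lesssim4\times10^{-6}$ and
$BR(\bar B^0\to\bar K^{*0}\bar K^{*0})\lesssim8\times10^{-8}$, the latter
below the direct experimental limit. Similar bounds hold for a complex boson
which does not contribute to $K$ or $B_s$ mixing at tree level, and for the
$b\to dd\bar s$ transition.
\end{titlepage}

Many extensions of the Standard Model (SM) contain a heavy neutral gauge boson
$Z'$. If its charges depend on the family, it changes flavour at tree level
\cite{LP}, and neutral meson mixing then restricts its couplings severely.
These restrictions assume that the left- and right-handed couplings do not
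cancel each other. In each meson system there are two ratios of these
couplings for which the $Z'$ contribution vanishes, however large the couplings
are \cite{BBGK,CHMNPR,FJ}. Such ratios have been used to obtain sizable effects
in rare $K$ and $B$ decays, and in $\Delta S=2$ hyperon decays \cite{HTV}. It
is therefore useful to have limits which survive these cancellations.

The transition $b\to ss\bar d$ is suited to this purpose, since its SM rate is
negligible \cite{HLSZ,PZ}. Fajfer and Singer \cite{FS} used the OPAL search for
$B^-\to K^-K^-\pi^+$ to limit one sum $C_{Z'}$ of four products of $Z'$
couplings, finding $|C_{Z'}|^2<2.5\times10^{-5}$. LHCb has since reached
\cite{LHCb}
\begin{equation}
BR(B^-\to K^-K^-\pi^+)<1.1\times10^{-8},\qquad
BR(B^-\to\pi^-\pi^-K^+)<4.6\times10^{-8}
\label{lhcb}
\end{equation}
at 90\% CL. On the theoretical side, Fajfer, Kamenik and Ko\v snik \cite{FKK}
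included QCD evolution in $b\to dd\bar s$ and bounded two parity-even sums,
neglecting their interference. To predict other modes they had to assume that
the parity-odd combinations are of the same size. Pirjol and Zupan \cite{PZ}
related the two-body modes to measured decays. They also showed that a boson
carrying a conserved charge can induce $b\to ss\bar d$ without tree-level
mixing. Silvestrini and Valli \cite{SV} derived strong limits from
radiatively induced mixing, for one operator at a time. Of the direct searches
sensitive to parity-odd couplings, the best is
$BR(\bar B^0\to\bar K^{*0}\bar K^{*0})<2\times10^{-7}$ \cite{Belle}, which in
factorization probes one of the two parity-odd combinations.

To our knowledge, the individual products have not been bounded without an
assumption about cancellations, and the same is true of the inclusive rate. In
this note we obtain such bounds. Neither mixing nor the three-body decay can
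provide them alone, but an algebraic identity shows that the two together
leave no direction free.

We write the relevant interactions of a $Z'$ of mass $M$ as
\begin{equation}
{\cal L}=M Z'_\mu\left[\bar s\gamma^\mu(x_LP_L+x_RP_R)b
+\bar s\gamma^\mu(z_LP_L+z_RP_R)d+{\rm h.c.}\right],
\label{lag}
\end{equation}
where $x_{L,R}$ and $z_{L,R}$ are arbitrary complex numbers of dimension
$1/$mass. Any other couplings may be present. The $\Delta S=2$ decay
Hamiltonian at the scale $M$ is
\begin{equation}
{\cal H}=\sum_{X,Y=L,R}c_{XY}Q_{XY},\qquad
Q_{XY}=(\bar s\gamma_\mu P_Xb)(\bar s\gamma^\mu P_Yd),\qquad
c_{XY}=x_Xz_Y .
\label{ham}
\end{equation}
In the notation of \cite{LP,FS}, and up to an overall sign,
$c_{XY}=(4G_F/\sqrt2)\,yB_{23}^{d_X}B_{21}^{d_Y}$, with
$4G_F/\sqrt2=33.0\TeV^{-2}$. The parity-even ($+$) and parity-odd ($-$)
combinations of equal and of opposite chirality are
\begin{equation}
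E_\pm=c_{LL}\pm c_{RR},\qquad O_\pm=c_{LR}\pm c_{RL}.
\label{EO}
\end{equation}
The quantity $C_{Z'}$ of \cite{FS} is proportional to $E_++O_+$.

The leading-logarithmic QCD evolution down to $m_b$ is the same as for
$\Delta F=2$ operators \cite{BMU}. It amounts to the replacements
\begin{equation}
Q_{LL}\to r^2Q_{LL},\qquad
Q_{LR}\to rQ_{LR}+\tfrac13(r^{-8}-r)\widetilde Q_{LR},
\label{rg}
\end{equation}
and their parity images. Here $\widetilde Q_{LR}=-2(\bar sP_Lb)(\bar sP_Rd)$ is
the colour-crossed operator and
\[
r=[\alpha_s(M)/\alpha_s(m_t)]^{3/21}\,[\alpha_s(m_t)/\alpha_s(m_b)]^{3/23}.
\]
For numerical values we take $M=3\TeV$ and $\alpha_s=0.0805,\ 0.109,\ 0.224$ at
the three scales, so that $r=0.872$ and $r^{-8}=3.00$. Electroweak corrections
are neglected unless stated otherwise.

The same couplings contribute to $B_s-\bar B_s$ mixing the amplitude
\begin{equation}
2M_{12}=\frac{r^2\langle Q_1\rangle}{2m_{B_s}}
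\left(x_L^2+x_R^2+2\kappa_sx_Lx_R\right),\qquad
\kappa_s=-\frac{2r\langle Q_5\rangle+\frac23(r^{-8}-r)\langle Q_4\rangle}
{r^2\langle Q_1\rangle},
\label{mix}
\end{equation}
and the kaon amplitude follows from $x\to z$. We take the lattice matrix
elements from Table 2 of \cite{ABBK}. In units of ${\rm GeV}^4$,
$(\langle Q_1\rangle,\langle Q_4\rangle,\langle Q_5\rangle)$ equals
$(0.86,1.40,0.74)$ for $B_s$ and $(0.002156,0.0930,0.0241)$ for $K$. The kaon
values refer to $3\GeV$, where $r=0.859$. This gives $\kappa_s=-5.0$ and
$\kappa_K=-124$. Since both are below $-1$, we may set
$\kappa=-(\rho+1/\rho)/2$ with $0<\rho<1$, and we find
\begin{equation}
\rho_s=0.101,\qquad \rho_K=0.004 .
\end{equation}
The quadratic form in (\ref{mix}) then splits into two factors,
\begin{equation}
x_L^2+x_R^2+2\kappa_sx_Lx_R=-\frac{\hat x_L\hat x_R}{\rho_s},\qquad
\hat x_L=x_L-\rho_sx_R,\qquad \hat x_R=x_R-\rho_sx_L .
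\label{null}
\end{equation}
We define $\hat z_{L,R}$ in the same way with $\rho_K$. The lines $\hat x_L=0$
and $\hat x_R=0$ are the known blind directions of \cite{BBGK,CHMNPR,FJ}.

Mixing thus measures $\mu_s=\hat x_L\hat x_R$ and $\mu_K=\hat z_L\hat z_R$. For
each system let $\xi=2|M_{12}|/\Delta m$ be the $Z'$ contribution in units of
the measured mass splitting, and let $P=r^2\langle Q_1\rangle/(m\,\Delta m)$.
Then $|\mu|=2\rho\xi/P$. With $P_s=1.04\times10^4\TeV^2$ and
$P_K=0.92\times10^6\TeV^2$ one has
\begin{equation}
\epsilon\equiv|\mu_s\mu_K|^{1/2}
=4.1\times10^{-7}\sqrt{\xi_s\xi_K}\TeV^{-2}.
\label{eps}
\end{equation}
We require only $\xi_s,\xi_K\le1$ and use no information on CP violation.

To connect (\ref{eps}) with the decay, we introduce
$\hat c_{XY}=\hat x_X\hat z_Y$. As $2\times2$ matrices,
\begin{equation}
\hat c=R_s\,c\,R_K,\qquad
R_i=\begin{pmatrix}1&-\rho_i\\-\rho_i&1\end{pmatrix}.
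\label{hatc}
\end{equation}
This transformation commutes with parity. The combinations (\ref{EO}) formed
from $\hat c$ are
\begin{align}
\hat E_+&=(1+\rho_s\rho_K)E_+-(\rho_s+\rho_K)O_+, &
\hat E_-&=(1-\rho_s\rho_K)E_-+(\rho_s-\rho_K)O_-,\nonumber\\
\hat O_+&=(1+\rho_s\rho_K)O_+-(\rho_s+\rho_K)E_+, &
\hat O_-&=(1-\rho_s\rho_K)O_-+(\rho_s-\rho_K)E_- .
\label{hats}
\end{align}
Both maps have determinant $(1-\rho_s^2)(1-\rho_K^2)\neq0$. Now
$\hat c_{LL}\hat c_{RR}$ and $\hat c_{LR}\hat c_{RL}$ contain the same four
factors, so that
\begin{equation}
\hat c_{LL}\hat c_{RR}=\hat c_{LR}\hat c_{RL}=\mu_s\mu_K .
\label{prod}
\end{equation}
Equivalently, we have the sum rule
\begin{equation}
\boxed{\;\hat E_+^2-\hat E_-^2=\hat O_+^2-\hat O_-^2=4\mu_s\mu_K\;}
\label{sum}
\end{equation}
which holds for all complex couplings. Its right-hand side is small whether
mixing is suppressed by small couplings or by a cancellation. In either case
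$\hat E_-\simeq\pm\hat E_+$ and $\hat O_-\simeq\pm\hat O_+$. This is the
precise form of the relation which had to be assumed in \cite{FKK}.

We can also solve for the four products, with an explicit error. By
(\ref{prod}), the smaller of $\hat c_{LL},\hat c_{RR}$ has modulus at most
$\epsilon$, and so does the smaller of $\hat c_{LR},\hat c_{RL}$. In each pair,
add the smaller entry to the larger one and replace the smaller by zero. Call
the result $\hat c'$, and put $c'=R_s^{-1}\hat c'R_K^{-1}$. The sums
$\hat E_+$ and $\hat O_+$ are unchanged, so $c'$ has the same $E_+$ and $O_+$
as $c$. No entry of $\hat c$ has changed by more than $\epsilon$, and each row
or column of $R_i^{-1}$ consists of positive numbers with sum $1/(1-\rho_i)$.
Hence
\begin{equation}
|c_{XY}-c'_{XY}|\le\epsilon'\equiv\frac{\epsilon}{(1-\rho_s)(1-\rho_K)}
\le4.6\times10^{-7}\TeV^{-2}.
\label{err}
\end{equation}
One zero of $\hat c'$ is on the diagonal and the other is off it, so the two
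fill either a row or a column. If the second row vanishes, (\ref{hatc}) gives
$c'_{RY}=\rho_sc'_{LY}$. If the second column vanishes, it gives
$c'_{XR}=\rho_Kc'_{XL}$. The remaining two cases follow from
$L\leftrightarrow R$. Up to this exchange, therefore,
\begin{equation}
\begin{pmatrix}c'_{LL}&c'_{LR}\\c'_{RL}&c'_{RR}\end{pmatrix}=
\begin{pmatrix}u&v\\\rho u&\rho v\end{pmatrix}\ \ (\rho=\rho_s)
\qquad{\rm or}\qquad
\begin{pmatrix}u&\rho u\\v&\rho v\end{pmatrix}\ \ (\rho=\rho_K).
\label{branch}
\end{equation}
In both cases $E_+=u+\rho v$ and $O_+=v+\rho u$, that is
\begin{equation}
u=\frac{E_+-\rho O_+}{1-\rho^2},\qquad v=\frac{O_+-\rho E_+}{1-\rho^2}.
\label{uv}
\end{equation}
Using $u\pm v=(E_+\pm O_+)/(1\pm\rho)$ and $\rho\le\rho_s$, we obtain
\begin{equation}
\Big(\sum_{X,Y}|c_{XY}|^2\Big)^{1/2}\le
\frac{\sqrt{1+\rho_s^2}}{1-\rho_s}\,\big(|E_+|^2+|O_+|^2\big)^{1/2}+2\epsilon' .
\label{norm}
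\end{equation}
The coefficient equals $1.12$ and cannot be lowered. It is attained for
$\hat x_R=0$ and $z_L=-z_R$, where $B_s$ mixing vanishes. Kaon mixing can then
be made arbitrarily small by decreasing $z$ at fixed $c_{XY}$. No model of the
decay amplitude has entered Eqs.~(\ref{sum})--(\ref{norm}).

We next calculate the rate of $B^-\to K^-K^-\pi^+$. All four mesons are
pseudoscalars, and three independent momenta cannot form a pseudoscalar
invariant. Parity conservation in QCD therefore gives $Q_{LL}$ and $Q_{RR}$
equal matrix elements, and likewise $Q_{LR}$ and $Q_{RL}$. The amplitude has
the exact form
\begin{equation}
{\cal A}=E_+F(s,t)+O_+G(s,t),
\label{exact}
\end{equation}
where $s$ and $t$ are the two $K^-\pi^+$ invariant masses squared. For example,
it vanishes if $x_L=x_R$ and $z_L=-z_R$. Unless $F$ and $G$ are proportional
over the whole Dalitz plot, the rate is a positive definite form in
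$(E_+,O_+)$. A limit on it then bounds all four products through (\ref{norm}).

For an upper limit on the couplings we need only a lower estimate of the rate.
We keep the $\bar K^{*0}(892)$ and $\bar K_0^{*0}(1430)$ bands, where the
decay is quasi-two-body, and use the factorization approximation. Either $s$
quark can enter the $K^-\pi^+$ pair. Including both contractions and the
evolution (\ref{rg}), we find
\begin{align}
{\cal A}&=\tfrac14W\,\langle K^-\pi^+|\bar s\gamma_\mu d|0\rangle
\langle K^-|\bar s\gamma^\mu b|B^-\rangle\nonumber\\
&\quad-\tfrac14\sigma O_+\langle K^-\pi^+|\bar sd|0\rangle
\langle K^-|\bar sb|B^-\rangle+[s\leftrightarrow t],
\label{amp}
\end{align}
where
\begin{equation}
W=a_1E_++a_2O_+,\qquad a_1=\tfrac43r^2,\qquad a_2=\tfrac19(8r+r^{-8}),\qquad
\sigma=\tfrac23r^{-8}.
\end{equation}
Numerically $a_1=1.013$, $a_2=1.108$ and $\sigma=2.00$. The $P$ wave of the
$K\pi$ pair is proportional to $W$. By the equations of motion, the $S$-wave
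part of the product of vector currents is $(m_b-m_s)(m_s-m_d)/s$ times the
product of scalar densities. The $S$ wave is thus proportional to
\begin{equation}
\Sigma=\delta\,W-\sigma O_+,\qquad
\delta=\frac{(m_b-m_s)(m_s-m_d)}{m_{K_0^*}^2}=0.15 .
\end{equation}
The two waves measure different combinations of couplings, and they do not
interfere after angular integration. We treat the resonances as narrow, and
neglect the crossed term in each band. Then
\begin{equation}
BR(B^-\to K^-K^-\pi^+)\ge h_P|W|^2+h_S|\Sigma|^2,
\label{rate}
\end{equation}
\begin{equation}
h_P=\frac23\,\frac{\tau_Bf_{K^*}^2f_+^2\,p_P^3}{32\pi},\qquad
h_S=0.62\,\frac{\tau_B\,p_S}{128\pi m_B^2}
\left[\lambda_Sf_0\frac{m_B^2-m_K^2}{m_b-m_s}\right]^2 .
\label{hs}
\end{equation}
The factors $2/3$ and $0.62$ are the branching ratios of the resonances into
$K^-\pi^+$. Their momenta are $p_P=2.54\GeV$ and $p_S=2.42\GeV$.

We use $\tau_B=1.638$ ps, $m_b-m_s=4.10\GeV$, $f_{K^*}=0.204\GeV$ \cite{BSZ},
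and $f_+=f_0=0.34$ for the $B\to K$ form factors \cite{HPQCD}. The constant
$\lambda_S=|\langle\bar K_0^*|\bar sd|0\rangle|$ can be obtained from $K\pi$
scattering and $K_{e3}$ data, which give
$(m_s-m_u)\lambda_S=0.0842\pm0.0045\GeV^3$ \cite{Maltman}, or
$\lambda_S\simeq1.1\GeV^2$ at the scale $m_b$. That determination neglects the
background under the peak, so we adopt the lower value $0.9\GeV^2$. The result
is
\begin{equation}
h_P=1.30\times10^{-3}\TeV^4,\qquad h_S=1.42\times10^{-3}\TeV^4 .
\end{equation}
With (\ref{lhcb}), the couplings lie in the region
$|W/W_0|^2+|\Sigma/\Sigma_0|^2\le1$, where $W_0=2.91\times10^{-3}\TeV^{-2}$ and
$\Sigma_0=2.78\times10^{-3}\TeV^{-2}$. In this region the maximum of
$|\alpha W+\beta\Sigma|$ is $(|\alpha|^2W_0^2+|\beta|^2\Sigma_0^2)^{1/2}$. From
$E_+=0.905\,W+0.547\,\Sigma$ and $O_+=0.075\,W-0.500\,\Sigma$ we first get
\begin{equation}
|E_+|\le3.04\times10^{-3}\TeV^{-2},\qquad|O_+|\le1.41\times10^{-3}\TeV^{-2}.
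\label{even}
\end{equation}
Equation (\ref{uv}) becomes
\begin{align}
u&=0.907\,W+0.604\,\Sigma,& v&=-0.017\,W-0.561\,\Sigma&&(\rho=\rho_s),\nonumber\\
u&=0.905\,W+0.549\,\Sigma,& v&=\phantom{-}0.071\,W-0.502\,\Sigma&&(\rho=\rho_K).
\label{uvnum}
\end{align}
Maximizing over both cases and using (\ref{err}), we arrive at
\begin{equation}
|c_{LL}|,\ |c_{RR}|<3.2\times10^{-3}\TeV^{-2},\qquad
|c_{LR}|,\ |c_{RL}|<1.6\times10^{-3}\TeV^{-2}.
\label{main}
\end{equation}
These correspond to scales of about $18$ and $25\TeV$. In the notation of
\cite{FS} they read
\begin{equation}
y\,|B_{23}^{d_X}B_{21}^{d_Y}|<
\begin{cases}1\times10^{-4},&X=Y,\\ 5\times10^{-5},&X\neq Y.\end{cases}
\label{mainB}
\end{equation}
Each term of $C_{Z'}$ is now bounded separately, at least fifty times more
tightly than their sum was in \cite{FS}. That numerical factor comes from the
newer data. The passage from the sum to the separate terms comes from
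(\ref{sum}).

The limits (\ref{main}) hardly depend on how much new physics is allowed in
mixing. Even for $\xi_s=\xi_K=100$ they would change by no more than $3\%$.
Better mixing data cannot improve them much either. For
$x\propto(1,\rho_s)$, and $z\propto(1,\rho_K)$ or $(\rho_K,1)$, both mixing
amplitudes vanish. The right-hand side of (\ref{rate}) then reaches the LHCb
limit at $|c_{LL}|=2.6\times10^{-3}\TeV^{-2}$ or
$|c_{LR}|=1.3\times10^{-3}\TeV^{-2}$, within $20\%$ of (\ref{main}). Varying
$M$ from $1$ to $10\TeV$ changes $a_1$, $a_2$ and $\sigma$ by less than $15\%$.
The main uncertainty is factorization itself. We expect it to be of order
$30\%$ in the couplings, but this is an estimate and not a bound.

Since (\ref{branch}) determines all the couplings, the three-body decay also
limits the other $b\to ss\bar d$ modes. For massless final quarks the four
chiral structures do not interfere in the inclusive rate. The colour sum, with
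the identical-particle factor included, is $4r^4$ for equal chiralities. For
opposite chiralities it is $3C^2+3\widetilde C^2+2C\widetilde C$, where $C$ and
$\widetilde C$ are the two coefficients in (\ref{rg}). Thus
\begin{equation}
\Gamma(b\to ss\bar d)=\frac{m_b^5}{1536\pi^3}
\left[4r^4\big(|c_{LL}|^2+|c_{RR}|^2\big)
+\frac{8r^2+r^{-16}}{3}\big(|c_{LR}|^2+|c_{RL}|^2\big)\right].
\end{equation}
For a pole mass of $4.8\GeV$ and $\rho=\rho_s$, the branching ratio is
$(0.314|u|^2+0.672|v|^2)\TeV^4$. In the variables $(W/W_0,\Sigma/\Sigma_0)$
this is a quadratic form with diagonal entries $2.19\times10^{-6}$ and
$2.53\times10^{-6}$, and off-diagonal entry $1.44\times10^{-6}$. Its larger
eigenvalue is $3.8\times10^{-6}$, while $\rho=\rho_K$ gives
$3.1\times10^{-6}$. Apart from negligible terms of order $\epsilon'$, we
conclude that
\begin{equation}
BR(b\to ss\bar d)\le350\;BR(B^-\to K^-K^-\pi^+)<4\times10^{-6}.
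\label{incl}
\end{equation}

The decays into two vector mesons depend mainly on the parity-odd combination
$\widetilde W=a_1E_-+a_2O_-$. Summing the three polarizations in factorization,
\begin{align}
BR(B^-\to K^{*-}\bar K^{*0})=\frac{\tau_B\,p\,f_{K^*}^2m_{K^*}^2}{128\pi m_B^2}
\Big\{&\big[64m_B^2A_{12}^2+2(m_B+m_{K^*})^2A_1^2\big]|\widetilde W|^2\nonumber\\
&+\frac{8m_B^2p^2V^2}{(m_B+m_{K^*})^2}|W|^2\Big\}.
\end{align}
With $p=2.48\GeV$ and the form factors $A_{12}=0.27$, $A_1=0.30$, $V=0.39$
\cite{BSZ}, this is
$(2.5\times10^{-3}|\widetilde W|^2+1.0\times10^{-4}|W|^2)\TeV^4$. By isospin
the width of $\bar B^0\to\bar K^{*0}\bar K^{*0}$ is twice as large. Up to a
sign, (\ref{branch}) and (\ref{uvnum}) give
$\widetilde W=0.80\,W-0.02\,\Sigma$ for $\rho=\rho_s$, and
$\widetilde W=0.84\,W+1.12\,\Sigma$ for $\rho=\rho_K$. Hence
$|\widetilde W|\le4.0\times10^{-3}\TeV^{-2}$ and
\begin{equation}
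BR(\bar B^0\to\bar K^{*0}\bar K^{*0})\lesssim8\times10^{-8},\qquad
BR(B^-\to K^{*-}\bar K^{*0})\lesssim4\times10^{-8}.
\label{VV}
\end{equation}
The first number is $2.5$ times below the Belle limit \cite{Belle}. The second
is two orders of magnitude below the BaBar limit of $6.1\times10^{-6}$ on
$B^-\to K^{*-}K^-\pi^+$ \cite{BaBar}. Moreover, (\ref{main}) covers the
direction $\widetilde W=0$, in which these modes add no information. A signal
well above (\ref{VV}) could not be due to a single $Z'$.

The argument so far used the fact that a real boson contributes to mixing at
tree level. We now show that the conclusion also holds for the vector version
of the Pirjol--Zupan mechanism \cite{PZ}, where it does not. A complex boson
$X_\mu$ couples through $MX_\mu J^\mu+{\rm h.c.}$, with
\begin{equation}
J^\mu=x_L\,\bar q_2\gamma^\mu q_3+x_R\,\bar s_R\gamma^\mu b_R
+z_L^*\,\bar q_1\gamma^\mu q_2+z_R^*\,\bar d_R\gamma^\mu s_R .
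\label{J}
\end{equation}
The $q_i$ are the quark doublets, in the basis where the down-type Yukawa
matrix $Y_d$ is diagonal at the scale $M$. We take these to be the only
couplings of $X$ to SM fields. The Hamiltonian $J^\dagger_\mu J^\mu$ again
contains (\ref{ham}). It conserves a charge with values $(-1,0,1)$ for
$(d,s,b)$, which forbids $K$ and $B_s$ mixing. At tree level, then, neither
these systems nor the amplitude (\ref{exact}) restrict $E_-$ and $O_-$ when
$E_+=O_+=0$.

The top Yukawa coupling breaks this charge. We need the known one-loop terms
\cite{JMT,SV,AK} to first order in $\ell=\ln(M/m_t)/16\pi^2$. With
$T_{ij}=y_t^2V_{ti}^*V_{tj}$, the evolution from $M$ to $m_t$ multiplies each
doublet in an operator by $1-\frac12\ell T$, and changes $Y_d$ into
$(1+\frac32\ell T)Y_d$. The other terms conserve the charge, or involve
operators with Higgs or right-handed up-type fields, which are absent at $M$.
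Diagonalizing $Y_d$ again shifts $b_L$ by $-\frac32\ell T_{bd}\,d_L$ and $b_R$
by $-3\ell(m_d/m_b)T_{bd}\,d_R$. Altogether $J^\mu$ acquires the term
\begin{equation}
-\theta\,(x_L\,\bar s_L\gamma^\mu d_L+\zeta x_R\,\bar s_R\gamma^\mu d_R),\qquad
\theta=2\ell T_{bd},\qquad\zeta=\frac{3m_d}{2m_b}=1.4\times10^{-3}.
\end{equation}
For an average $y_t^2=0.75$ one has $|\theta|=2.4\times10^{-4}$. This term
combines with the $\bar sd$ part of $J^\dagger$ to give kaon mixing. The
induced operators have the same QCD evolution as their parents, so
\begin{equation}
\xi_K=P_K|\theta|\,\big|c_{LL}+\zeta c_{RR}+\kappa_K(c_{LR}+\zeta c_{RL})\big| .
\label{loop}
\end{equation}

We allow any cancellation in (\ref{loop}). Let $\bar c$ be the largest of the
$|c_{XY}|$. The condition $\xi_K\le1$ and the triangle inequality give
\begin{equation}
|c_{LR}|\le3.7\times10^{-5}\TeV^{-2}+0.0095\,\bar c,\qquad
|c_{RL}|\le|O_+|+|c_{LR}| .
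\label{in1}
\end{equation}
The identity $c_{LL}c_{RR}=c_{LR}c_{RL}$ bounds the smaller of $|c_{LL}|$ and
$|c_{RR}|$ by $|c_{LR}c_{RL}|^{1/2}$. Hence
\begin{equation}
\max(|c_{LL}|,|c_{RR}|)\le|E_+|+|c_{LR}c_{RL}|^{1/2}.
\label{in2}
\end{equation}
Suppose that $\bar c\ge3.5\times10^{-3}\TeV^{-2}$. Then (\ref{even}) and
(\ref{in1}) give $|c_{LR}|\le0.021\,\bar c$ and $|c_{RL}|\le0.43\,\bar c$, and
(\ref{in2}) gives $\max(|c_{LL}|,|c_{RR}|)\le0.97\,\bar c$. This contradicts
the definition of $\bar c$. Therefore, to first order in $\ell$,
\begin{gather}
|c_{LL}|,\ |c_{RR}|<3.5\times10^{-3}\TeV^{-2},\qquad
|c_{RL}|<1.5\times10^{-3}\TeV^{-2},\nonumber\\
|c_{LR}|<7.1\times10^{-5}\TeV^{-2}.
\label{complex}
\end{gather}
The strong sensitivity to $c_{LR}$ is the loop effect studied in \cite{SV}.
What is new is that, together with the decay, it bounds all four products at
once.

We close with the $b\to dd\bar s$ transition. Here $x$ and $z$ denote the
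$\bar db$ and $\bar ds$ couplings of a real $Z'$, and $B_d$ mixing replaces
$B_s$ mixing. The matrix elements $(0.56,0.96,0.51)\GeV^4$ \cite{ABBK} give
$\rho_d=0.095$ and $\epsilon\le8.3\times10^{-8}\TeV^{-2}$. Equations
(\ref{sum})--(\ref{norm}) keep their form. In $B^-\to\pi^-\pi^-K^+$ the sign of
$\delta$ is reversed. With $B\to\pi$ form factors $f_+=f_0=0.25$ \cite{LMvD},
Eq.~(\ref{hs}) gives $h_P=7.2\times10^{-4}\TeV^4$ and
$h_S=7.6\times10^{-4}\TeV^4$. The case $\rho=\rho_d$ again gives the weaker
limits, with $u=1.09\,W+0.60\,\Sigma$ and $v=-0.18\,W-0.56\,\Sigma$. From
(\ref{lhcb}) we find
\begin{equation}
|c_{LL}|,\ |c_{RR}|<1.0\times10^{-2}\TeV^{-2},\qquad
|c_{LR}|,\ |c_{RL}|<4.6\times10^{-3}\TeV^{-2}.
\end{equation}

To summarize, the sum rule (\ref{sum}) turns a search for
$B^-\to K^-K^-\pi^+$ into a limit on every $\Delta S=2$ coupling product of a
$Z'$, and on the total $b\to ss\bar d$ width. The sum rule and
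(\ref{norm}) are exact for tree-level exchange, while the numerical limits
rely on factorization. We have not tightened the limit on the sum $C_{Z'}$
itself beyond what the new data provide. Our two bands give
$|C_{Z'}|<8.7\times10^{-5}$, whereas the model of the whole Dalitz plot in
\cite{FS}, combined with (\ref{lhcb}), gives $5.6\times10^{-5}$. Any improved
calculation of $F$ and $G$ can be inserted directly into (\ref{uv}). If
cancellations are excluded by assumption, meson mixing remains far more
restrictive than (\ref{main}). Sectors with several unrelated $Z'$ bosons are
not covered, since $c_{XY}$ is then no longer a single product. For one real
boson, or for the complex boson (\ref{J}), no flat direction in the $c_{XY}$
remains.

\begin{thebibliography}{99}
\bibitem{LP} P. Langacker and M. Pl\"umacher, Phys. Rev. D 62 (2000) 013006.
\bibitem{BBGK} A. J. Buras, D. Buttazzo, J. Girrbach-Noe and R. Knegjens,
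arXiv:1408.0728.
\bibitem{CHMNPR} A. Crivellin, L. Hofer, J. Matias, U. Nierste, S. Pokorski and
J. Rosiek, Phys. Rev. D 92 (2015) 054013.
\bibitem{FJ} P. Foldenauer and J. Jaeckel, arXiv:1612.07789.
\bibitem{HTV} X.-G. He, J. Tandean and G. Valencia, arXiv:2304.02559.
\bibitem{HLSZ} K. Huitu, C.-D. L\"u, P. Singer and D.-X. Zhang,
Phys. Rev. Lett. 81 (1998) 4313.
\bibitem{PZ} D. Pirjol and J. Zupan, JHEP 02 (2010) 028, arXiv:0908.3150.
\bibitem{FS} S. Fajfer and P. Singer, Phys. Rev. D 65 (2002) 017301.
\bibitem{LHCb} LHCb Collaboration, Phys. Lett. B 765 (2017) 307,
arXiv:1608.01478.
\bibitem{FKK} S. Fajfer, J. F. Kamenik and N. Ko\v snik,
Phys. Rev. D 74 (2006) 034027, hep-ph/0605260.
\bibitem{SV} L. Silvestrini and M. Valli, arXiv:1812.10913.
\bibitem{Belle} Belle Collaboration, C.-C. Chiang et al., arXiv:1001.4595.
\bibitem{BMU} A. J. Buras, M. Misiak and J. Urban,
Nucl. Phys. B 586 (2000) 397.
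\bibitem{ABBK} J. Aebischer, C. Bobeth, A. J. Buras and J. Kumar,
arXiv:2009.07276.
\bibitem{BSZ} A. Bharucha, D. M. Straub and R. Zwicky, JHEP 08 (2016) 098.
\bibitem{HPQCD} W. G. Parrott, C. Bouchard and C. T. H. Davies,
Phys. Rev. D 107 (2023) 014510.
\bibitem{Maltman} K. Maltman, hep-ph/9906267.
\bibitem{BaBar} BaBar Collaboration, B. Aubert et al.,
Phys. Rev. D 74 (2006) 051104.
\bibitem{JMT} E. E. Jenkins, A. V. Manohar and M. Trott, JHEP 01 (2014) 035.
\bibitem{AK} J. Aebischer and J. Kumar, arXiv:2005.12283.
\bibitem{LMvD} D. Leljak, B. Meli\'c and D. van Dyk, arXiv:2102.07233.
\end{thebibliography}

\end{document}
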